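\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}

\title{Entropy and the greatest Ricci lower bound of a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that, for a Fano
manifold and $0\leqslant t<1$, three conditions are equivalent: Aubin's
path reaches time $t$, some metric in $c_1(M)$ has Ricci curvature
greater than $t$, and the twisted Mabuchi energy is proper. Apart from
Yau's theorem and its a priori estimates, the proof needs only linear
theory, the Bochner formula and Myers' theorem.
\end{abstract}

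\maketitle

\section{Introduction}
A classical way to look for a K\"ahler-Einstein metric on a Fano manifold
$M$, due to Aubin~\cite{Aub84}, is to choose a K\"ahler form
$\alpha\in c_1(M)$ and follow the solutions of
\begin{equation}\label{eq:aubin}
  \Ric(\omega_s)=s\omega_s+(1-s)\alpha,
\end{equation}
starting from the one that Yau's theorem~\cite{Yau78} provides at $s=0$.
Sz\'ekelyhidi~\cite[Theorem 1]{Sze11} proved that this path reaches a
time $t<1$ exactly when some $\omega\in c_1(M)$ satisfies
$\Ric(\omega)>t\omega$, and that this happens exactly when a twisted
Mabuchi energy is proper. The maximal time $R(M)$ is therefore
independent of $\alpha$.

The theorem has two difficult steps. The first is that a solution of
(\ref{eq:aubin}) forces a lower bound on the twisted energy. In
\cite{Sze11} this rests on Chen and Tian's partial regularity theory for
geodesics in the space of K\"ahler metrics~\cite{CT08}. The usual route
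today is through Berndtsson's convexity theorem along weak
geodesics~\cite{Bern15} and a comparison of the Ding and Mabuchi
functionals (see \cite{Ber13}, \cite{BBEGZ}). The second step is that
properness gives a solution. For this one uses either pluripotential
theory or, following Bando-Mabuchi~\cite{BM85} and Tian~\cite{Tian97},
uniform bounds for the Green functions or Sobolev constants of the
metrics along the path.

In this paper both steps are reduced to one inequality. For equations
like (\ref{eq:aubin}), the logarithm $F$ of the volume ratio satisfies
\[ \sup_M F\leqslant \frac{2}{V}\int_M F\,\omega^n+C(n), \]
where $V=\int_M\omega^n$, and we prove this in a few lines with the
maximum principle for the heat equation. The integral on the right is the
entropy, so a path of solutions continues for as long as its entropy is
bounded. Going backwards the entropy decreases, and this gives the first
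step. Going forwards it is bounded by properness, and this gives the
second.

The closest earlier argument is that of Bando and Mabuchi~\cite{BM85} for
K\"ahler-Einstein metrics; for twisted equations see
Zhang-Zhang~\cite{ZZ14}. The idea of bounding the energy by running a
continuity path backwards is due to Bando and Mabuchi, as is the
monotonicity of $E_\chi$ in Lemma~\ref{lem:mono}. The simplification lies
in estimating the volume form directly by the entropy. This removes the
Green function and Sobolev estimates, the comparison between Aubin's
functionals $I$ and $J$, and the separate treatment of small $s$. No
geodesics, singular metrics or Ding functional appear. The principle that
entropy controls all other quantities is familiar from Chen-Cheng's work
on constant scalar curvature~\cite{CC21}, and the view of the Mabuchi
functional as entropy minus energy was developed by Berman~\cite{Ber13}.
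For the equation with the opposite sign in the exponent, monotonicity of
the entropy appears in Darvas-Zhang~\cite{DZ26}.

The whole proof is in Section~\ref{sec:main}. In
Section~\ref{sec:blowup} we recover from it the value $6/7$ found in
\cite{Sze11} for the blowup of $\mathbf{P}^2$ at a point.

\section{The characterisations of $R(M)$}\label{sec:main}
Let $M$ be a Fano manifold of dimension $n$. By a \emph{metric} we mean a
K\"ahler form in $c_1(M)$, the class being scaled to contain the Ricci
forms. For a metric $\omega$ let $\Lambda$ be the trace,
$S=\Lambda\Ric(\omega)$ the scalar curvature, and $\Delta=\Lambda\ddb$,
which is half the Riemannian Laplacian. Choose a base metric $\eta$ and
put $V=\int_M\eta^n$. The Mabuchi energy $\cM$, and the functional
$\cJ_\alpha$ attached to a metric $\alpha$, vanish at $\eta$, and along a
path with $\dot\omega=\ddb\dot\phi$ they satisfy
\[ \dot{\cM}=\int_M\dot\phi\,(n-S)\,\omega^n,\qquad
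   \dot{\cJ}_\alpha=\int_M\dot\phi\,(\Lambda\alpha-n)\,\omega^n. \]
As in \cite{Sze11}, a functional is \emph{proper} if it is bounded below
by $\epsilon\cJ_\eta-C$ for some $\epsilon,C>0$.

\begin{thm}[Sz\'ekelyhidi]\label{thm:main}
Let $0\leqslant t<1$. Each of these statements implies the other two.
\begin{itemize}
\item[(a)] For every metric $\alpha$, Equation (\ref{eq:aubin}) has a
  smooth path of solutions $\omega_s$, $s\in[0,t]$.
\item[(b)] Some metric $\omega$ satisfies $\Ric(\omega)>t\omega$.
\item[(c)] For every metric $\alpha$, the functional
  $\cM+(1-t)\cJ_\alpha$ is proper.
\end{itemize}
\end{thm}

The supremum of these $t$ is denoted by $R(M)$. A solution of
(\ref{eq:aubin}) at $s=t$, even for a single $\alpha$, satisfies (b). So
what needs proof is (b)$\Rightarrow$(c) and (c)$\Rightarrow$(a).

We quote the following standard facts from the solution of the Calabi
conjecture (Yau~\cite{Yau78}; see also \cite{Aub84} and
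\cite[Chapters 5 and 6]{Tian00}). Let $\chi$ be a metric and $\mu$ a
smooth positive volume form of mass $V$. Write metrics as
$\omega=\chi+\ddb\phi$ with $\sup\phi=0$.
\begin{itemize}
\item[(Y1)] There is a unique metric with $\omega^n=\mu$.
\item[(Y2)] If $\omega^n\leqslant K\mu$, then
  $\sup|\phi|\leqslant C(K,\chi,\mu)$.
\item[(Y3)] If $\omega^n=e^{c-s\phi}\mu$ for constants $c\in\mathbf{R}$
  and $s\in[0,1]$, and $\sup|\phi|\leqslant K$, then
  $\omega\geqslant C^{-1}\chi$ and $\|\phi\|_{C^k}\leqslant C$ with
  $C=C(k,K,\chi,\mu)$, for each $k$.
\end{itemize}

For such $\chi$ and $\mu$, define the entropy and the energy of a metric
$\omega$ by
\[ H_\mu(\omega)=\int_M F\,\omega^n,\quad\text{where }
   F=\log\frac{\omega^n}{\mu},\qquad\qquad
   E_\chi(\omega)=\cJ_\chi(\omega)-\cJ_\chi(\chi). \]
Jensen's inequality gives $H_\mu\geqslant0$. We write
$\Ric(\mu)=-\ddb\log\mu$, so that $\ddb F=\Ric(\mu)-\Ric(\omega)$. The
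first lemma collects known identities (see \cite{Sze11}, \cite{BM85},
\cite{Chen00}).

\begin{lem}\label{lem:func}
Let $\alpha,\alpha',\chi$ be metrics.
\begin{itemize}
\item[(i)] The difference $\cJ_\alpha-\cJ_{\alpha'}$ is bounded.
\item[(ii)] $E_\chi\geqslant0$.
\item[(iii)] If $\Ric(\mu)=T\chi+(1-T)\alpha$, then
  $\cM+(1-T)\cJ_\alpha$ and $H_\mu-TE_\chi$ differ by a constant.
\end{itemize}
\end{lem}
\begin{proof}
The variation of $\omega^n$ is $(\Delta\dot\phi)\,\omega^n$.

(i) Write $\alpha-\alpha'=\ddb f$. Both $\cJ_\alpha-\cJ_{\alpha'}$ and the
bounded functional $\int_M f(\omega^n-\eta^n)$ vanish at $\eta$ and have
variation $\int_M\dot\phi\,\Delta f\,\omega^n$, so they are equal.

(ii) Along $\omega_r=\chi+r\ddb\phi$, $r\in[0,1]$, we have
$\frac{d}{dr}\cJ_\chi(\omega_r)
=-r\int_M\phi\,\Delta\phi\,\omega_r^n\geqslant0$.

(iii) The variation of $H_\mu$ is
\[ \int_M F\,\Delta\dot\phi\,\omega^n=\int_M\dot\phi\,\Delta F\,\omega^n
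   =\int_M\dot\phi\,\big(T\Lambda\chi+(1-T)\Lambda\alpha-S\big)\,
   \omega^n, \]
which is that of $\cM+(1-T)\cJ_\alpha+T\cJ_\chi$.
\end{proof}

Now fix two metrics $\chi,\alpha$ and a number $T\in[0,1)$. By the
$\del\dbar$-lemma there is a volume form $\mu$ of mass $V$ with
$\Ric(\mu)=T\chi+(1-T)\alpha$. Both implications will use the equations
\begin{equation}\label{eq:path}
  \Ric(\omega)=s\omega+(T-s)\chi+(1-T)\alpha,\qquad s\in[0,T],
\end{equation}
which reduce to (\ref{eq:aubin}) when $\chi=\alpha$. For
$\omega=\chi+\ddb\phi$, Equation (\ref{eq:path}) says that
\begin{equation}\label{eq:MA}
  F+s\phi\ \text{ is constant on }M.
\end{equation}
Every solution has $\Ric(\omega)>s\omega$. Here is the main estimate.

\begin{prop}\label{prop:key}
Every solution of (\ref{eq:path}) satisfies
\[ \sup_M F\leqslant \frac{2}{V}H_\mu(\omega)+2+16\pi^2n^2. \]
\end{prop}
\begin{proof}
If $s=0$ then $F=0$, so let $s>0$. By Myers' theorem the diameter $D$ of
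$\omega$ satisfies $sD^2\leqslant2n\pi^2$. From (\ref{eq:MA}) we have
$\Delta F=s(\Lambda\chi-n)\geqslant-ns$. Put $u=\log(1+e^F)$ and
$m=\sup u$. Then $u>\max(F,0)$. Since $u$ is a convex function of $F$
with slope in $(0,1)$, and $u\leqslant F+e^{-F}$, we have
\[ \Delta u\geqslant-ns,\qquad
   \overline{u}:=\frac1V\int_M u\,\omega^n\leqslant
   \frac1V H_\mu(\omega)+1. \]

Let $v_\tau$ solve the heat equation $\del_\tau v=\Delta v$ with $v_0=u$.
Its mean is $\overline u$ for all $\tau$. Since $\Delta v$ also solves
the heat equation, $\Delta v\geqslant-ns$ by the maximum principle, and
so $v_\tau\geqslant u-ns\tau$. In Riemannian notation, the Bochner
formula gives
\[ (\del_\tau-\Delta)\big(\tau|\nabla v|^2+v^2\big)
   =-\tau\big(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\big)\leqslant0, \]
so the maximum principle also gives
$|\nabla v_\tau|\leqslant m/\sqrt\tau$. Hence
\[ m-ns\tau\leqslant\sup v_\tau\leqslant
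   \overline u+\frac{Dm}{\sqrt\tau}. \]
Taking $\tau=4D^2$ we get
$m\leqslant2\overline u+8nsD^2\leqslant2\overline u+16\pi^2n^2$.
\end{proof}

Mean value inequalities like the one just obtained for $u$ are classical
(see Li-Schoen~\cite{LS84}), and one also follows from the Green function
bound in \cite{BM85}. The use of the heat flow gradient bound to shorten
such arguments is borrowed from Ledoux's proof of Buser's
inequality~\cite{Led94}.

The next two lemmas use the integrated Bochner formula. If $\omega$
solves (\ref{eq:path}) and $f$ is a smooth real function, then in a
unitary frame
\[ \int_M(\Delta f)^2\,\omega^n
   =\int_M\sum_{j,k}\big(|f_{\bar j\bar k}|^2
   +R_{j\bar k}f_{\bar j}f_k\big)\,\omega^n
   \geqslant s\int_M\sum_j|f_j|^2\,\omega^n. \]
After integrating by parts, and because $\Ric(\omega)>s\omega$ is strict,
this reads
\begin{equation}\label{eq:bochner}
  \int_M(\Delta f+sf)\,\Delta f\,\omega^n\geqslant0,
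  \quad\text{with equality only for constant }f.
\end{equation}

\begin{lem}\label{lem:cont}
A solution of (\ref{eq:path}) at $s=s_0$ lies on a unique maximal smooth
path of solutions $\omega_s$, defined on a relatively open interval
$I\subset[0,T]$. If $H_\mu(\omega_s)$ is bounded above on $I$, then
$I=[0,T]$.
\end{lem}
\begin{proof}
The first claim is Aubin's openness argument~\cite{Aub84}. For
$k\geqslant1$, regard $\phi\mapsto F+s\phi$ as a map from an open subset
of $C^{k+2,1/2}/\mathbf{R}$ to $C^{k,1/2}/\mathbf{R}$. Its derivative at
a solution is $\Delta+s$, which has index zero and is injective on these
quotients by (\ref{eq:bochner}), also when $s=0$. By the implicit
function theorem and elliptic regularity, the solutions near a given one
form a single smooth path parametrised by $s$. In particular two paths
which meet agree on their common interval, and this gives the maximal
path.

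Suppose the entropy is bounded above, and let $s_j\in I$ tend to an
endpoint $s_*$ of $I$. Proposition~\ref{prop:key} gives
$\omega_{s_j}^n\leqslant K\mu$. By (Y2) and (Y3) a subsequence converges
smoothly to a solution at $s_*$. The local path through this solution
contains $\omega_{s_j}$ for some large $j$, so $s_*\in I$ by maximality.
Thus $I$ is both open and closed in $[0,T]$.
\end{proof}

\begin{lem}\label{lem:mono}
Along a smooth path of solutions of (\ref{eq:path}), the entropy
$H_\mu(\omega_s)$ is non-decreasing in $s$. If the path is defined at
$s=0$, then
\begin{equation}\label{eq:HE}
  H_\mu(\omega_s)\leqslant sE_\chi(\omega_s).
\end{equation}
\end{lem}
\begin{proof}
Differentiating (\ref{eq:MA}) shows that $-\phi$ and
$\Delta\dot\phi+s\dot\phi$ differ by a constant. Since
$\Lambda\chi-n=-\Delta\phi$, we get from (\ref{eq:bochner}) and
(\ref{eq:MA}) that
\[ \begin{aligned}
  \frac{d}{ds}E_\chi(\omega_s)&=-\int_M\phi\,\Delta\dot\phi\,\omega_s^n
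   =\int_M(\Delta\dot\phi+s\dot\phi)\,\Delta\dot\phi\,\omega_s^n
   \geqslant0,\\
  \frac{d}{ds}H_\mu(\omega_s)&=\int_M F\,\Delta\dot\phi\,\omega_s^n
   =-s\int_M\phi\,\Delta\dot\phi\,\omega_s^n
   =s\frac{d}{ds}E_\chi(\omega_s).
\end{aligned} \]
This proves the first claim, and shows that $H_\mu-sE_\chi$ has
derivative $-E_\chi\leqslant0$ along the path. At $s=0$ it vanishes,
because $F=0$ there.
\end{proof}

Running the path backwards now gives the lower bound for the twisted
energy.

\begin{prop}\label{prop:min}
Let $\omega,\alpha$ be metrics with $\Ric(\omega)=T\omega+(1-T)\alpha$,
where $0\leqslant T<1$. Then $\omega$ minimises $\cM+(1-T)\cJ_\alpha$.
\end{prop}
\begin{proof}
Let $\chi$ be any metric, and use it in (\ref{eq:path}). Then $\omega$ is
a solution at $s=T$. By Lemma~\ref{lem:mono} the entropy is at most
$H_\mu(\omega)$ along the maximal path through $\omega$, so by
Lemma~\ref{lem:cont} this path reaches $s=0$. Now (\ref{eq:HE}) applies,
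and since $E_\chi(\chi)=0$,
\[ H_\mu(\omega)-TE_\chi(\omega)\leqslant0\leqslant
   H_\mu(\chi)-TE_\chi(\chi). \]
By Lemma~\ref{lem:func}(iii), the value of $\cM+(1-T)\cJ_\alpha$ at
$\omega$ is at most its value at $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b)$\Rightarrow$(c). As $M$ is compact, $\Ric(\omega)>T\omega$ for some
$T\in(t,1)$. Thus $\Ric(\omega)=T\omega+(1-T)\alpha'$ for a metric
$\alpha'$. For any metric $\alpha$, Lemma~\ref{lem:func}(i) and
Proposition~\ref{prop:min} give
\[ \cM+(1-t)\cJ_\alpha\geqslant
   \cM+(1-T)\cJ_{\alpha'}+(T-t)\cJ_\eta-C\geqslant(T-t)\cJ_\eta-C'. \]

(c)$\Rightarrow$(a). Take $\chi=\alpha$ and $T=t$, so that
(\ref{eq:path}) is (\ref{eq:aubin}). Let $\omega_s$ be the maximal path
through the solution at $s=0$ given by (Y1). By Lemma~\ref{lem:func},
properness means that $H_\mu-tE_\alpha\geqslant\epsilon E_\alpha-C$ for
some $\epsilon,C>0$. On the other hand
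$H_\mu(\omega_s)\leqslant tE_\alpha(\omega_s)$, by (\ref{eq:HE}) and
$E_\alpha\geqslant0$. Together these give
$E_\alpha(\omega_s)\leqslant C/\epsilon$, and then
$H_\mu(\omega_s)\leqslant C/\epsilon$. By Lemma~\ref{lem:cont} the path
is defined on all of $[0,t]$.
\end{proof}

\section{Computing $R(M)$ for the blowup of $\mathbf{P}^2$}
\label{sec:blowup}
Write $M_1$ for the blowup of $\mathbf{P}^2$ at the origin of
$\mathbf{C}^2$. Theorem~\ref{thm:main} allows us to restrict to
$U(2)$-invariant metrics, and then both bounds for $R(M_1)$ come from one
integral identity. The ansatz is the one used for the lower bound in
\cite{Sze11}. For general toric Fano manifolds see Li~\cite{Li11}.

We recall Calabi's description~\cite{Cal82} of the invariant metrics in
$c_1(M_1)$. On $\mathbf{C}^2\setminus\{0\}$ they have the form
$\omega=\ddb f(r)$, where $r=\log|z|^2$, the function $x=f'(r)$ increases
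from $1$ to $3$, and $f''(r)=p(x)$. The profiles $p$ that occur are
exactly the smooth functions on $[1,3]$ which are positive on $(1,3)$ and
satisfy
\[ p(1)=p(3)=0,\qquad p'(1)=1,\qquad p'(3)=-1. \]
The form $\omega^2$ is a constant multiple of $xp(x)e^{-2r}$ times the
Euclidean volume form. It follows that the eigenvalues of $\Ric(\omega)$
relative to $\omega$ are $y/x$ and $y'$, where $y(x)=2-(xp)'/x$. The
boundary conditions give
\begin{equation}\label{eq:y}
  y(1)=1,\qquad y(3)=3,\qquad\int_1^3xy\,dx=8.
\end{equation}
Conversely, any smooth $y$ with $y'>0$ satisfying (\ref{eq:y}) comes from
the profile $p(x)=x^{-1}\int_1^x\xi\,(2-y(\xi))\,d\xi$. This is positive
on $(1,3)$ because $2-y$ changes sign just once.

\begin{thm}[Sz\'ekelyhidi]
The invariant $R(M_1)$ equals $6/7$.
\end{thm}
\begin{proof}
Let $0\leqslant t<1$ and write $y=1+t(x-1)+a(x)$. Then (\ref{eq:y})
becomes
\begin{equation}\label{eq:a}
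  a(1)=0,\qquad a(3)=2-2t,\qquad\int_1^3xa\,dx=4-\frac{14}{3}t.
\end{equation}

Suppose that $t<R(M_1)$, and solve (\ref{eq:aubin}) on $[0,t]$ with
$\alpha$ invariant. The path is unique by (Y1) and Lemma~\ref{lem:cont},
so $\omega_t$ is invariant. For this metric $y'\geqslant t$, hence
$a\geqslant0$, and (\ref{eq:a}) gives $t\leqslant6/7$.

Suppose instead that $t<6/7$. As $a$ ranges over smooth functions with
$a'>0$ and the boundary values in (\ref{eq:a}), the integral
$\int_1^3xa\,dx$ takes every value in $(0,8-8t)$, and this interval
contains $4-\frac{14}{3}t$. So (\ref{eq:a}) has a solution with $a'>0$ on
$[1,3]$. The resulting metric has $y'\geqslant t+\min a'$ and
$y/x\geqslant t+(1-t)/3$, and therefore $\Ric(\omega)>t\omega$ on $M_1$.
\end{proof}

\end{document}
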